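# A short proof of the shock interaction theorem for the Burgers–Hilbert equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bressan, Galtung, Grunert and Nguyen described a solution of the Burgers–Hilbert equation near the collision of two shocks as a piecewise $H^2$ function plus an explicit corrector of type $|x|\ln|x|$. We give one short, self-contained proof of their two theorems, which treat the times before and after the collision. The main device is to freeze the shock strengths in the corrector at the terminal time of each characteristic.

## 1. Introduction

The Burgers–Hilbert equation of Biello and Hunter [1] is

$$U_\tau+(U^2/2)_\xi=HU,\qquad Hf(\xi)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(y)}{\xi-y}\,dy. \tag{1}$$

An *entropy solution* is a function $U\in C([0,\tau_1];L^2(\mathbb R))$ such that, for every $k\in\mathbb R$ and in the sense of distributions,

$$\partial_\tau|U-k|+\partial_\xi q(U,k)\le \operatorname{sgn}(U-k)\,HU,\qquad q(U,k)=\tfrac12(U+k)|U-k|. \tag{2}$$

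**Known results.** Bressan and Nguyen [4] proved global existence of entropy solutions. Bressan and Zhang [5] constructed solutions with one shock, for data that already contain the corrector $\frac2\pi|x|\ln|x|$. Krupa and Vasseur [8] proved that these solutions are stable and unique in a large class.

Bressan, Galtung, Grunert and Nguyen [3] treated the interaction of two shocks. Their Theorem 6.1 describes the solution up to the collision, and their Theorem 2.1 continues it afterwards. Bociu, Ftaka, Nguyen and Schino [2] extended the one-shock theorem, by the same method, to more general fluxes, kernels and data. That extension is not considered here. In a recent preprint, De Nitti [6] proved uniqueness of entropy solutions.

To my knowledge, [3] contains the only previous proof of the two-shock theorem. It derives an equation for the $H^2$ remainder, whose source contains the Hilbert transform of the corrector and the time derivatives of the shock strengths. Each of the two theorems is then proved by two nested iterations. This takes thirteen lemmas, together with estimates from [5].

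**What is new.** We prove both theorems of [3] at once, with the same correctors and all the stated bounds. Existence takes three lemmas and one application of Schauder's theorem. There are three simplifications.

1. We solve for the full solution, in a convex set that does not involve the corrector. No estimates on differences of iterates are needed.
2. One cutoff argument estimates the Hilbert transform on this set. We never compute the Hilbert transform of a corrector.
3. To estimate the solution at time $t$, we subtract a corrector whose shock strengths are frozen at their values at time $t$. The strengths then only need to be Hölder continuous, and all cancellations follow from the single inequality (9).

The coordinates and correctors are those of [3]. The idea that singular sources are integrable along characteristics, because backward characteristics leave the shocks transversally, comes from [5, 3]. The uniqueness statement in Section 7 is De Nitti's. We include a short proof along his lines, combining Kato's inequality with a logarithmic estimate for $H$.

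Besides elementary analysis, we use Schauder's fixed point theorem, Kruzhkov's doubling of variables [9], and M. Riesz's inequality [7, Section 5.1] in the form

$$\|Hf\|_{L^p}\le Cp'\|f\|_{L^p},\qquad 1<p\le2,\quad p'=p/(p-1).$$

## 2. The theorem

### Coordinates

Consider an entropy solution with $n$ shocks: either one shock $\xi_1(\tau)$, or two approaching shocks $\xi_1(\tau)<\xi_2(\tau)$. Put $x=\xi-\xi_n(\tau)$. Put $t=\tau$ if $n=1$, and $t=\xi_1(\tau)-\xi_2(\tau)$ if $n=2$. The shocks become fixed lines $x=y_i(t)$, $t_0\le t\le t_1$, where

$$\begin{array}{lll}
n=1:& [t_0,t_1]=[0,T],& y_1=0;\\
n=2:& [t_0,t_1]=[-T,0],& y_1=t,\quad y_2=0.
\end{array}$$

Let $\Omega$ be the strip $[t_0,t_1]\times\mathbb R$ with these lines removed. Its components, from left to right, are $\Omega_0,\dots,\Omega_n$. For a function $v$ that is uniformly continuous on each component, let $v_i^-(t)$ and $v_i^+(t)$ be its boundary values at $(t,y_i(t))$ from $\Omega_{i-1}$ and $\Omega_i$. Associate with $v$ the functions of time

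$$\sigma_i=v_i^--v_i^+,\qquad m_i=\frac{v_i^-+v_i^+}2,\qquad 
\lambda=\begin{cases}1,&n=1,\\ m_1-m_2,&n=2.\end{cases}$$

By the Rankine–Hugoniot conditions $d\xi_i/d\tau=m_i$, equation (1) for $u(t,x)=U(\tau,\xi)$ becomes

$$\lambda u_t+(u-m_n)u_x=Hu\quad\text{in }\Omega. \tag{3}$$

An *entropic solution* of (3) is a function obtained in this way from an entropy solution of (1).

### Notation

Set

$$\rho_i=|x-y_i(t)|,\qquad \epsilon_i=\operatorname{sgn}(x-y_i(t)),\qquad d=\min\{1,\rho_1,\dots,\rho_n\},$$

$$E_r(t)=\{x:\rho_i(t,x)>r\text{ for }i=1,\dots,n\}.$$

Thus $E_0(t)$ is the line with the shocks removed. Derivatives in $x$ are taken on $E_0(t)$ unless stated otherwise. For an open set $E\subset\mathbb R$, write

$$\|F\|_E=\|F\|_{H^2(E)}+\|F\|_{L^\infty(E)}+\|F'\|_{L^\infty(E)}.$$

### Correctors

Fix a smooth even function $\eta$ with $\eta=1$ on $[-1,1]$ and $\eta=0$ outside $(-2,2)$. For $\beta\ge0$ let

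$$\phi_\beta(x)=\frac2\pi\eta(x)\big[(|x|+\beta)\ln(|x|+\beta)-\beta\ln\beta\big],\qquad \phi=\phi_0 .$$

Given positive strengths $\sigma=(\sigma_i)$, we define coefficients that are constant on each $\Omega_j$. If $n=1$, fix $c_1,c_2\in\mathbb R$ and put $\kappa_1=1$, with $\gamma=c_1-1$ on $\Omega_0$ and $\gamma=c_2-1$ on $\Omega_1$. If $n=2$, put

$$(\kappa_1,\kappa_2)=\Big(1,\frac{\sigma_2}{2\sigma_1+\sigma_2}\Big),\quad(1,1),\quad\Big(\frac{\sigma_1}{\sigma_1+2\sigma_2},1\Big)\qquad\text{on }\Omega_0,\ \Omega_1,\ \Omega_2 .$$

The corrector is

$$\Phi_\sigma(t,x)=\begin{cases}\phi(x)+\gamma\,\phi_{\sigma_1t/2}(x),&n=1,\\[2pt]
\kappa_1\phi(x-t)+\kappa_2\phi(x)-\kappa_1\kappa_2\,\phi(t)\eta(x),&n=2.\end{cases} \tag{4}$$

For $T\le1$ it vanishes on both sides of each shock.

**Theorem 1.** *Let $n\in\{1,2\}$ and $A,\delta>0$. There are $T_*,C>0$, depending only on $A,\delta,\eta$ (and on $c_1,c_2$ if $n=1$), such that the following holds for $0<T\le T_*$.*

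*Let $\|\bar w\|_{E_0(t_0)}\le A$, and let the jumps of $\bar w$ satisfy $\bar\sigma_i\ge2\delta$. Then (3) has a unique entropic solution $u$ on $[t_0,t_1]$ with initial value $\bar u=\bar w+\Phi_{\bar\sigma}(t_0)$. It is $C^1$ in $\Omega$ and uniformly continuous on each $\Omega_j$. For all $t\in[t_0,t_1]$, its strengths $\sigma(t)$ and the remainder $w(t)=u(t)-\Phi_{\sigma(t)}(t)$ satisfy*

$$\sigma_i(t)\ge\frac{\bar\sigma_i}2,\qquad \|w(t)\|_{E_0(t)}\le A+1,\qquad \|w(t)\|_{H^2(E_0(t))}\le\|\bar w\|_{H^2(E_0(t_0))}+CT^{1/6}. \tag{5}$$

*In the original variables, it is the only entropy solution with this initial value.*

Two points of comparison with [3] should be noted. There the constant $\phi(t)$ in (4) is printed without the factor $\eta(x)$. Some cutoff is needed to have $u\in L^2$, and it changes nothing for $|x|\le1$. Also, since $\phi$ is not piecewise $H^2$, the $H^2$ condition in their definition of a piecewise regular solution refers to the remainder $w$.

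**Corollary 2 (the results of [3]).**

(a) [3, Theorem 2.1]. *Let $\bar w\in H^2(\mathbb R\setminus\{0\})$ with $\bar w(0-)>\bar w(0+)$, and let $c_1,c_2\in\mathbb R$. Then (1), with initial value $\bar w+(c_1\mathbf 1_{x<0}+c_2\mathbf 1_{x>0})\phi$, has a unique piecewise regular solution on an interval $[0,T]$. The time $T$ depends only on $c_1,c_2$ and on the norm and jump of $\bar w$.*

(b) [3, Theorem 6.1]. *Let $n=2$. Given $b,M_0,\delta_1,\delta_2>0$, there are $\varepsilon_0,K>0$ with the following property. If $0<T\le\varepsilon_0$ and*

$$\|\bar w\|_{H^2(\mathbb R\setminus\{-T,0\})}\le M_0/4,\qquad \|\bar w'\|_{L^\infty(-T,0)}\le b,\qquad\bar\sigma_i\ge8\delta_i,$$

*then (3) has a unique entropic solution $u=w+\Phi_\sigma$ on $[-T,0]$ with $w(-T)=\bar w$, and*

$$\|w(t)\|_{H^2(\mathbb R\setminus\{t,0\})}\le M_0,\qquad\|w_x(t)\|_{L^\infty}\le Kb,\qquad\sigma_i(t)\ge\delta_i .$$

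(c) *The profile $u(0)$ in (b) is an admissible initial value in (a).*

*Proof.* Part (a) follows from Theorem 1 and the Sobolev inequality on half-lines.

In (b), the same inequality bounds $\bar w$ and $\bar w'$ outside $[-T,0]$. Both jumps are positive, so on $(-T,0)$ we have

$$\bar w(0+)-bT\le\bar w\le\bar w((-T)-)+bT.$$

For $T\le1$, Theorem 1 therefore applies with some $A=A(M_0,b)$ and $\delta=4\min\{\delta_1,\delta_2\}$. Take $K=(A+1)/b$, and take $\varepsilon_0$ small.

For (c), note that $\Phi_{\sigma(0)}(0,x)=(\kappa_1+\kappa_2)\phi(x)$ and $w(0)\in H^2(\mathbb R\setminus\{0\})$. Uniform continuity on $\Omega_1$ gives $u_1^+(0)=u_2^-(0)$. Hence the jump of $w(0)$ is $\sigma_1(0)+\sigma_2(0)>0$. ∎

In Sections 3–6, constants depend only on the parameters listed in Theorem 1, and $T\le1/2$ is small in terms of these parameters. In particular, no constant depends on the distance between the shocks.

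## 3. A convex set, and the Hilbert transform on it

For a function $F$ on $E_0(t)$, let $[F]_t$ be the least $M$ such that

$$|F|\le M,\qquad |F'|\le Md^{-1/4},\qquad\|F\|_{H^2(E_r(t))}\le Mr^{-1/2}\quad(0<r\le1).$$

This is a norm, and $[F]_t\le\|F\|_{E_0(t)}$. For $\rho>0$ and $0\le\beta\le1/2$ we have

$$|\phi_\beta(\rho)|\le C,\quad|\phi_\beta'(\rho)|\le C\rho^{-1/4},\quad|\phi_\beta''(\rho)|\le C\rho^{-1},\quad|\phi_\beta'''(\rho)|\le C\rho^{-2}, \tag{6}$$

and $\phi_\beta(\rho)=0$ for $\rho\ge2$. Since $0<\kappa_i\le1$, it follows that $[\Phi_\sigma(t)]_t\le C_0$ whenever $\sigma_1T\le1$. The constant $C_0$ depends only on $\eta,c_1,c_2$. Fix

$$M=A+1+C_0+4A\|\eta\|_{\mathbb R}.$$

If $[F]_t\le M$, then integrating $d^{-1/4}\le1+\sum_i\rho_i^{-1/4}$ gives

$$\Big|\int_x^{x'}F'\Big|\le5M|x-x'|^{3/4}\qquad\text{for }|x-x'|\le2. \tag{7}$$

As $|F|\le M$, we get $|F(x)-F(x')|\le5M|x-x'|^{3/4}$ on each component of $E_0(t)$.

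Let $\mathcal K$ be the set of functions $v:\Omega\to\mathbb R$ such that

- **(K1)** $[v(t)]_t\le M$ for every $t$;
- **(K2)** $|v(t,x)-v(s,x')|\le|t-s|^{2/3}+5M|x-x'|^{3/4}$ whenever both points lie in the same $\Omega_j$;
- **(K3)** $\sigma_i(t_0)=\bar\sigma_i$ for each $i$.

This set is convex. It contains the function equal to $-\eta(x)\sum_{i\le j}\bar\sigma_i$ on $\Omega_j$. It is compact in the norm $\sup_\Omega|v|/(1+|x|)$, by the Arzelà–Ascoli theorem and weak lower semicontinuity of the norms in (K1).

From now on $v\in\mathcal K$, and $\sigma_i,m_i,\lambda$ and $\kappa_i=\kappa_i(\sigma(t))$ are those of $v$. For small $T$,

$$|\sigma_i(t)-\sigma_i(s)|\le4|t-s|^{2/3},\qquad\delta\le\bar\sigma_i/2\le\sigma_i\le2M,\qquad C^{-1}\le\lambda\le C. \tag{8}$$

The bounds on $\sigma_i$ follow from (K1)–(K3). For $n=2$, the lower bound on $\lambda$ follows from

$$\lambda=\tfrac12(\sigma_1+\sigma_2)+v_1^+-v_2^-\ge\delta-5MT^{3/4}.$$

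The next inequality explains the coefficients $\kappa_i$. Moving from $y_i$ to $x$, we find

$$\epsilon_i(v-m_i)=-\Big(\frac{\sigma_i}2+\sigma'\Big)+\epsilon_i\int_{y_i}^xv_x ,$$

where $\sigma'$ is the strength of the other shock if it is crossed, and $\sigma'=0$ otherwise. In every case $\kappa_i(\sigma_i/2+\sigma')=\sigma_i/2$. So (7) gives

$$\Big|\frac{\sigma_i}2+\kappa_i\epsilon_i(v-m_i)\Big|\le5M\rho_i^{3/4}\qquad\text{where }\rho_i\le2. \tag{9}$$

**Lemma 3.** *For $v\in\mathcal K$, $t\in[t_0,t_1]$ and $0<r\le1$,*

$$Hv=G-\frac12\sum_{i=1}^n\sigma_i\,\phi'(\rho_i),\qquad\|G(t)\|_{H^1(\mathbb R)}\le C,\qquad\|G(t)\|_{E_r(t)}\le Cr^{-3/4}. \tag{10}$$

*In particular $|Hv|\le Cd^{-1/4}$. Moreover, if $v_k\to v$ in $\mathcal K$ and $s_k\to s$, then $v_k(s_k)\to v(s)$ and $Hv_k(s_k)\to Hv(s)$ in $C^1_{\rm loc}(E_0(s))$.*

*Proof.* Fix $t$, define $G$ by the identity in (10), and let $g=v_x$. By (K1), $v$ and $g$ are bounded in $L^2(\mathbb R)$. The distributional derivative of $v$ on $\mathbb R$ is $g$ minus point masses $\sigma_i$ at the points $y_i$. Hence, in distributions on $\mathbb R$,

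$$G'=Hg+\sum_i\sigma_i\,\ell(x-y_i),\qquad \ell=\frac12\frac{d}{dx}\big[\phi'(|x|)\big]-\frac1\pi\,\mathrm{p.v.}\frac1x .$$

The function $\ell$ is smooth, vanishes on $(-1,1)$, and equals $-1/(\pi x)$ for $|x|>2$. Thus $\ell\in H^1(\mathbb R)$, and $\|G\|_{H^1(\mathbb R)}\le C$. It remains to bound $Hg$ in $L^\infty(E_r)$ and $(Hg)'$ in $L^2(E_r)$.

Take a Lipschitz cutoff $0\le\chi\le1$ with $|\chi'|\le4/r$, equal to $1$ where $d\le r/4$ and to $0$ where $d\ge r/2$. By (K1),

$$\|(1-\chi)g\|_{H^1(\mathbb R)}\le Cr^{-1/2}+\frac4r\|g\|_{L^2(\{d<r\})}\le Cr^{-3/4}.$$

The same bound holds for $H((1-\chi)g)$ in $H^1(\mathbb R)$, and therefore in $L^\infty(\mathbb R)$.

For the other part, $\|\chi g\|_{L^1}\le Cr^{3/4}$. A point $x\in E_r$ has distance at least $\rho/2$ from the support of $\chi$, where $\rho=\min_i\rho_i>r$. Hence

$$|H(\chi g)(x)|\le Cr^{3/4}\rho^{-1},\qquad|H(\chi g)'(x)|\le Cr^{3/4}\rho^{-2}.$$

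Since $\|\rho^{-2}\|_{L^2(E_r)}\le Cr^{-3/2}$, this proves (10).

For the last assertion, $v_k(s_k)$ is bounded in $L^2$ and tends to $v(s)$ almost everywhere. So it converges weakly in $L^2$, and so does its Hilbert transform. On each compact interval in $E_0(s)$, both sequences are eventually bounded in $H^2$, which embeds compactly in $C^1$. ∎

## 4. Characteristics

Put

$$a=\frac{v-m_n}{\lambda},\qquad f=\frac{Hv}{\lambda},\qquad D=\partial_t+a\,\partial_x .$$

By Lemma 3, the functions $a,a_x,f,f_x$ are continuous on $\Omega$. Also $|a|\le C$. Since $m_n+\lambda\dot y_i=m_i$, we have

$$\lambda D\rho_i=\epsilon_i(v-m_i). \tag{11}$$

Fix $t$. For $x\in E_0(t)$ and $s\le t$, let $X_s(x)$ be the backward characteristic:

$$\partial_sX_s=a(s,X_s),\qquad X_t(x)=x.$$

**Lemma 4.** *There is a constant $\nu>0$ such that, for $t_0\le s\le t$, the map $X_s$ is defined on $E_0(t)$ and maps it injectively into $E=E_{\nu(t-s)}(s)$. Each characteristic stays in one component $\Omega_j$. For every $F$ with $\|F\|_E<\infty$,*

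$$\begin{aligned}\|F\circ X_s\|_{E_0(t)}&\le(1+CT^{1/2})\|F\|_E,\\ \|F\circ X_s\|_{H^2(E_0(t))}&\le\|F\|_{H^2(E)}+CT^{1/2}\|F\|_E .\end{aligned} \tag{12}$$

*Proof.* Let $r_0=\min\{1,(\delta/(20M))^{4/3}\}$. Where $\rho_i\le r_0$, (8), (9) and (11) give $D\rho_i\le-\delta/(4\lambda)\le-\nu$ for a constant $\nu>0$. Therefore

$$\rho_i(s,X_s(x))\ge\min\{r_0,\ \rho_i(t,x)+\nu(t-s)\}.$$

So backward characteristics never reach a shock, and they exist down to time $t_0$. They do not cross, because $a$ is $C^1$ in $x$. Taking $\nu T<r_0$ proves the first two assertions.

The variational equation gives

$$\ln X_s'(x)=-\int_s^ta_x(\theta,X_\theta(x))\,d\theta .$$

By (K1) the integrand is $O((t-\theta)^{-1/4})$, so $|X_s'-1|\le CT^{3/4}$. The $x$-derivative of the integrand is $a_{xx}(\theta,X_\theta)X_\theta'$. By (K1) and a change of variables, its $L^2$ norm is $O((t-\theta)^{-1/2})$. Hence $\|X_s''\|_{L^2(E_0(t))}\le CT^{1/2}$. Now (12) follows by a change of variables from

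$$(F\circ X_s)'=F'(X_s)X_s',\qquad(F\circ X_s)''=F''(X_s)(X_s')^2+F'(X_s)X_s''. \qquad∎$$

Define $u=\Gamma v$ to be the $C^1(\Omega)$ solution of the linear problem $Du=f$, $u(t_0)=\bar u$. Explicitly,

$$u(t,x)=\bar u(X_{t_0}(x))+\int_{t_0}^tf(s,X_s(x))\,ds. \tag{13}$$

## 5. The main estimate

**Lemma 5.** *Let $v\in\mathcal K$ have strengths $\sigma(t)$, and let $u=\Gamma v$. For every $t\in[t_0,t_1]$,*

$$\big\|u(t)-\Phi_{\sigma(t)}(t)-\bar w\circ X_{t_0}\big\|_{E_0(t)}\le CT^{1/6}. \tag{14}$$

*Proof.* For $t=t_0$ the left side vanishes, by (K3). Fix $t>t_0$, and freeze the strengths at this time: $\sigma^*=\sigma(t)$ and $\kappa_i^*=\kappa_i(\sigma^*)$. For $(s,x)\in\Omega$ with $s\le t$, define

$$\Psi(s,x)=\sum_{i=1}^n\kappa_i^*\phi(\rho_i)+\gamma\,\phi(\rho_0),\qquad\rho_i=|x-y_i(s)|,\quad\rho_0=|x|+\frac{\sigma_1^*s}2 .$$

Here and below, the terms with index $0$ are present only if $n=1$. In that case $\lambda=1$ and $\rho_0\ge\rho_1$.

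*Step 1: the equation for $u-\Psi$.* By (10) and (11),

$$\lambda D(u-\Psi)=G-\sum_{i=1}^ne_i\phi'(\rho_i)-\gamma e_0\phi'(\rho_0), \tag{15}$$

where

$$e_i=\frac{\sigma_i(s)}2+\kappa_i^*\epsilon_i\big(v-m_i(s)\big),\qquad e_0=\frac{\sigma_1^*}2+\epsilon_1\big(v-m_1(s)\big).$$

Fix $s<t$, put $r=\nu(t-s)$, and work on $E_r(s)$. On this set $\rho_i\ge d\ge r$ for every index $i$, including $i=0$.

By (8), each $e_i$ differs by $O((t-s)^{2/3})$ from the expression in (9) at time $s$. (For $e_0$, use (9) with index $1$.) Therefore

$$|e_i|\le C\big(\rho_i^{3/4}+r^{2/3}\big)\le C\rho_i^{2/3}\qquad\text{where }\rho_i\le2.$$

Also $|\partial_xe_i|\le|v_x|\le Md^{-1/4}$ and $|\partial_x^2e_i|\le|v_{xx}|$. The product $h_i=e_i\phi'(\rho_i)$ vanishes where $\rho_i\ge2$. By (6) and Leibniz's rule,

$$|h_i|\le C,\qquad|\partial_xh_i|\le Cd^{-1/2},\qquad|\partial_x^2h_i|\le C\big(d^{-1/4}|v_{xx}|+d^{-4/3}\big).$$

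Using (K1), we obtain $\|h_i\|_{E_r(s)}\le C(r^{-3/4}+r^{-5/6})$. Together with (10) and (15), this gives

$$\|D(u-\Psi)(s)\|_{E_{\nu(t-s)}(s)}\le C(t-s)^{-5/6}.$$

Integrate along characteristics. By (12) and Minkowski's inequality,

$$\big\|u(t)-\Psi(t)-(\bar u-\Psi(t_0))\circ X_{t_0}\big\|_{E_0(t)}\le C\int_{t_0}^t(t-s)^{-5/6}ds\le CT^{1/6}. \tag{16}$$

*Step 2: the terminal time.* If $n=2$, then $\Psi(t)-\Phi_{\sigma^*}(t)=\kappa_1^*\kappa_2^*\phi(t)\eta$. If $n=1$, put $\beta=\sigma_1^*t/2\le MT$. The same difference then equals

$$\frac{2\gamma}\pi\Big[\big(\eta(|x|+\beta)-\eta(x)\big)(|x|+\beta)\ln(|x|+\beta)+\eta(x)\,\beta\ln\beta\Big].$$

The first term in brackets is supported in $\frac12\le|x|\le2$ and is $O(\beta)$ in $C^2$. So in both cases

$$\|\Psi(t)-\Phi_{\sigma^*}(t)\|_{E_0(t)}\le CT|\ln T|.$$

*Step 3: the initial time.* If $n=1$, then $\bar u-\Psi(t_0)=\bar w$. If $n=2$, put $\bar\kappa_i=\kappa_i(\bar\sigma)$. Then

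$$\bar u-\Psi(t_0)-\bar w=\sum_{i=1}^2(\bar\kappa_i-\kappa_i^*)\phi(\rho_i)-\bar\kappa_1\bar\kappa_2\,\phi(t_0)\eta .$$

By (8) and (6), the norm of this function on $E_{\nu(t-t_0)}(t_0)$ is at most

$$C(t-t_0)^{2/3}(t-t_0)^{-1/2}+CT|\ln T|\le CT^{1/6}.$$

By (12), a bound of the same form holds on $E_0(t)$ after composition with $X_{t_0}$. Inserting Steps 2 and 3 into (16) proves (14). ∎

## 6. Existence

**$\Gamma$ maps $\mathcal K$ into itself.** Let $u=\Gamma v$ and $w(t)=u(t)-\Phi_{\sigma(t)}(t)$, where $\sigma$ still denotes the strengths of $v$. For small $T$, (14) and (12) give the two bounds on $w$ in (5). Hence $[u(t)]_t\le A+1+C_0\le M$, which is (K1).

For (K2), let $(t,x),(s,x')\in\Omega_j$ with $s\le t$. Follow the characteristic from $(t,x)$ back to time $s$, and then move horizontally to $x'$. By Lemmas 3 and 4, $|f(\theta,X_\theta(x))|\le C(t-\theta)^{-1/4}$. The Hölder bound stated after (7) applies to $u(s)$. Thus

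$$\begin{aligned}|u(t,x)-u(s,x')|&\le C(t-s)^{3/4}+5M|X_s(x)-x'|^{3/4}\\&\le C'(t-s)^{3/4}+5M|x-x'|^{3/4}.\end{aligned}$$

This gives (K2) once $C'T^{1/12}\le1$. Finally, (K3) holds because $u(t_0)=\bar u$.

**$\Gamma$ is continuous.** Let $v_k\to v$ in $\mathcal K$. The traces converge uniformly, so $a_k\to a$ locally uniformly. Hence the backward characteristics from any fixed point of $\Omega$ converge. By Lemma 3, the integrands in (13) converge for each $s$, and they are dominated by $C(t-s)^{-1/4}$. So $\Gamma v_k\to\Gamma v$ pointwise. Since $\mathcal K$ is compact, the convergence also holds in norm.

**The fixed point.** By Schauder's theorem, a continuous self-map of a nonempty compact convex subset of a normed space has a fixed point. Let $u=\Gamma u\in\mathcal K$. Then $u$ is a $C^1(\Omega)$ solution of (3). The strengths in (8) and (14) are now those of $u$ itself, so (5) holds.

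The map $t\mapsto u(t)$ is continuous in $L^2$. On $\{|x|\le1\}$ this follows from bounded convergence. On $\{|x|>1\}$ it holds because $u_t=f-au_x$ is bounded in $L^2$ there.

Return to the original variables by the $C^1$ change of coordinates

$$\tau=\int_{t_0}^t\frac{ds}{\lambda(s)},\qquad\xi=x+\int_{t_0}^t\frac{m_n(s)}{\lambda(s)}\,ds,\qquad U(\tau,\xi)=u(t,x).$$

Then $U$ solves (1) classically away from the shock curves, and it is continuous up to them from each side. The curves have speeds $\lambda\dot y_i+m_n=m_i$, so the Rankine–Hugoniot conditions hold. The jumps are downward, and $HU$ is locally integrable. The usual integration by parts on each side of the curves therefore gives (2). This proves the existence and regularity statements of Theorem 1.

**Remark.** The proof did not use time derivatives of the strengths, but the bound on them found in [3] now follows. Where $0<\rho_i<|t|/2$ we have $\kappa_i=1$, and (4), (5), (9), (10) give

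$$\lambda(u_t+\dot y_iu_x)=Hu-(u-m_i)u_x=-\Big[\frac{\sigma_i}2+\epsilon_i(u-m_i)\Big]\phi'(\rho_i)+O(|\ln|t||)=O(|\ln|t||).$$

Integrate along the lines $x=y_i(t)\pm h$ and let $h\to0$. The traces are then seen to be absolutely continuous, with $|\dot u_i^\pm|\le C|\ln|t||$. In particular, $w$ also satisfies the equation in [3] obtained by substituting $u=w+\Phi_\sigma$ into (3).

## 7. Uniqueness

**Proposition 6** (De Nitti [6]). *Two entropy solutions $U,V$ of (1) on $[0,\tau_1]$ with the same initial value coincide.*

*Proof.* Let $z=U-V$. In this proof, constants depend only on $\sup_\tau(\|U\|_{L^2}+\|V\|_{L^2})$. Doubling of variables [9] gives Kato's inequality

$$\partial_\tau|z|+\partial_\xi q(U,V)\le|Hz|. \tag{17}$$

We recall the argument, to show that $U$ and $V$ need not be bounded. Use (2) for $U(\tau,\xi)$ with $k=V(\tau',\xi')$, and for $V(\tau',\xi')$ with $k=U(\tau,\xi)$. Test both with $\psi(\tau,\xi)\ge0$ times a mollifier in $(\tau-\tau',\xi-\xi')$, integrate in all variables, and add. The derivatives of the mollifier cancel, and the two sources together are bounded by $|HU(\tau,\xi)-HV(\tau',\xi')|$. Since

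$$|q(U,V)-q(U,\tilde V)|\le(|V|+|\tilde V|)\,|V-\tilde V|,$$

continuity of translations in $L^2$ lets us remove the mollifier. This yields (17).

For $R\ge e^2$, and with $\mathrm i=\sqrt{-1}$, put

$$\omega(\xi)=\frac R{|\xi+\mathrm iR|},\qquad Z=\frac{Rz}{\xi+\mathrm iR},\qquad N(\tau)=\frac1R+\int\omega|z|\,d\xi=\frac1R+\|Z\|_{L^1}.$$

Then $\omega\in L^2$, $\omega\le1$ and $|\omega'|\le1/R$. Also $\|q(U,V)\|_{L^1}\le C$. Testing (17) with cutoffs of $\omega$ and passing to the limit gives

$$N(\tau)\le\frac1R+\int_0^\tau\Big(\frac CR+\int\omega|Hz|\,d\xi\Big)d\tau'. \tag{18}$$

By the Cauchy–Schwarz inequality, the region $|\xi|>R^4$ contributes at most $C/R$ to the inner integral. On $|\xi|<R^4$ we use the partial fraction identity

$$\frac{R}{\xi+\mathrm iR}\,Hz=HZ-\frac1{\pi(\xi+\mathrm iR)}\int Z .$$

The last term has $L^1(-R^4,R^4)$ norm at most $CN\ln R$. For the first term, choose $p\in(1,2]$ with $p'=\ln R$. The inequalities of Hölder and Riesz give

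$$\int_{|\xi|<R^4}|HZ|\le(2R^4)^{1/p'}Cp'\|Z\|_{L^p}\le C\ln R\;\|Z\|_{L^1}^{1-2/p'}\|Z\|_{L^2}^{2/p'}\le CN\ln R.$$

In the last step we used $N^{-2/p'}\le R^{2/p'}=e^2$.

Thus (18) becomes $N(\tau)\le R^{-1}+C\ln R\int_0^\tau N$. By Gronwall's lemma, $N(\tau)\le R^{C\tau-1}$. Letting $R\to\infty$, so that $\omega\uparrow1$, we get $z(\tau)=0$ for $\tau<1/C$. Finitely many repetitions cover $[0,\tau_1]$. ∎

Finally, two entropic solutions of (3) with the same initial value come from entropy solutions of (1) with the same initial value, once we normalize $\xi_n(0)=0$. By Proposition 6 these agree on their common time interval. Hence their shock curves agree, and so do their changes of coordinates. The two solutions of (3) therefore coincide, which completes the proof of Theorem 1. ∎

## References

1. J. Biello and J. K. Hunter, Nonlinear Hamiltonian waves with constant frequency and surface waves on vorticity discontinuities, *Comm. Pure Appl. Math.* 63 (2010), 303–336.
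2. L. Bociu, E. Ftaka, K. T. Nguyen and J. Schino, Piecewise regular solutions to scalar balance laws with singular nonlocal sources, *J. Differential Equations* 409 (2024), 181–222. arXiv:2409.01703.
3. A. Bressan, S. T. Galtung, K. Grunert and K. T. Nguyen, Shock interactions for the Burgers–Hilbert equation, *Comm. Partial Differential Equations* 47 (2022). arXiv:2204.02421.
4. A. Bressan and K. T. Nguyen, Global existence of weak solutions for the Burgers–Hilbert equation, *SIAM J. Math. Anal.* 46 (2014), 2884–2904.
5. A. Bressan and T. Zhang, Piecewise smooth solutions to the Burgers–Hilbert equation, *Commun. Math. Sci.* 15 (2017), 165–184.
6. N. De Nitti, Uniqueness of entropy solutions to the Burgers–Hilbert equation, preprint, August 2026, cvgmt.sns.it/paper/7943.
7. L. Grafakos, *Classical Fourier Analysis*, 3rd ed., Springer, 2014.
8. S. G. Krupa and A. F. Vasseur, Stability and uniqueness for piecewise smooth solutions to a nonlocal scalar conservation law with applications to Burgers–Hilbert equation, *SIAM J. Math. Anal.* 52 (2020). arXiv:1904.09468.
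9. S. N. Kruzhkov, First order quasilinear equations in several independent variables, *Math. USSR-Sb.* 10 (1970), 217–243.
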